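\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\tU}{\widetilde U}

\title{Dynamic Matching Under Patience Imbalance with Many Types:\\ When Are Threshold Policies Optimal?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a two-sided platform on which supply agents wait at a cost and demand agents leave unless they are matched on arrival. Chen, Chen, Hu and Zhou (2026) showed that a threshold policy is optimal when each side has two types and the payoff is supermodular. We determine how far this result extends. We allow arbitrary compact sets of types on the line and an arbitrary joint arrival distribution. If the cross-differences of a supermodular payoff are log-supermodular, then the long-run payoff is concave in the number of waiting agents, and an optimal policy keeps that number constant, matches assortatively, and rations supply by thresholds. The condition is vacuous when either side has two types, and it holds for multiplicative payoffs. It is also necessary: for a smooth payoff $r$ with $r_{sd}>0$, a threshold policy is optimal in every market if and only if $\log r_{sd}$ is supermodular. In particular, supermodularity alone is not enough. Our counterexamples use four supply types. This number is minimal, because with at most three supply types a threshold policy is optimal for every payoff.
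\end{abstract}

\section{Introduction}

On many matching platforms only one side can wait. A driver stays online until a trip is offered, while a rider who is not served takes another mode of transport. A patient remains on a transplant list, while an organ must be used within hours. The platform therefore manages a stock of waiting agents. It must decide how large the stock should be and which agent to give up when a request arrives. In these markets quality has many levels, and an attribute such as trip length is continuous.

\citet{chen2026} solve this problem when each side has a high type and a low type and the matching payoff is supermodular. Their Theorem~1 states that high demand takes the best available supply, that low demand takes low supply whenever possible, and that high supply is released to low demand only when its count exceeds a threshold. With two types on each side, every demand agent is at one end of the quality scale, and the long-run problem is one-dimensional. With more types, a demand agent of middle quality may be served from above or from below, and the best choice depends on the whole composition of the stock. The natural conjecture is that supermodularity still yields a threshold policy. We show that this conjecture is false, and we identify the exact condition that replaces it. Our findings are as follows.

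First, we characterize an optimal policy for any number of types, including a continuum (Theorem~\ref{thm:main}). Besides supermodularity, we assume that the cross-differences of the payoff are log-supermodular. The optimal long-run payoff is then concave in the number of waiting agents, so a marginal comparison with the waiting cost determines the size of the stock. Higher demand receives higher supply, and a supply type that is released at one stock is still released when that type becomes more plentiful. Under strict supermodularity, the same holds for every interval of supply types. The added condition is vacuous if either side has two types, so the result contains the theorem of \citet{chen2026}.

Second, we prove that the condition is necessary (Theorem~\ref{thm:converse}). For a smooth payoff $r(s,d)$ with $r_{sd}>0$, threshold policies are optimal for all arrival distributions and waiting costs if and only if $\log r_{sd}$ is supermodular. For example, the payoff $(s+d)^\gamma$ on $[1,2]^2$ is increasing and strictly supermodular for every $\gamma>1$, but threshold policies are always optimal only when $\gamma\le2$. For $\gamma>2$ there is a market in which every optimal stationary policy releases a certain type when one such agent is present and withholds that type when two are present. For any strictly supermodular payoff, including any such finite matrix, the condition is likewise equivalent to the interval structure of the optimal matching sets.

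Third, we find the smallest number of supply types at which thresholds can fail. Our counterexamples have four. With at most three, a threshold policy is optimal for every payoff, supermodular or not (Proposition~\ref{prop:three}).

We use ``increasing'' and ``decreasing'' in the weak sense. All proofs are in the Appendix.

\section{Literature Review}

Three lines of research are relevant.

\subsubsection*{Dynamic matching in two-sided markets.}
The model descends from \citet{baccara2020}, in which both sides wait. \citet{chen2026} introduce the version with impatient demand. Both papers have two types per side, and both also study decentralized equilibria, which we do not. \citet{hu2022} allow many types and derive matching priorities from modified Monge conditions. Their multi-type results concern directed distance rewards and vertical rewards that are additive or close to additive. We allow complementarities of any strength, for which priorities depend on the state.

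\citet{kanoria2025} studies a constant stock of supply with distance costs and bounds the order of the optimal cost. \citet{kanoria2026} closes the logarithmic gap that remained in one dimension. Our results apply to the one-dimensional model and concern its exactly optimal policy. For general payoffs with abandonment, recent work gives approximation guarantees \citep{arnosti2026} and hardness results \citep{yan2026}.

\subsubsection*{Sorting under frictions.}
Supermodularity gives assortative matching in a frictionless market \citep{becker1973}. Log-supermodularity of the cross-derivative is one of the conditions under which \citet{shimer2000} obtain convex matching sets in a random search equilibrium. They compare a sure partner with a lottery over partners, in the manner of \citet{diamond1974}. Part~(i) of our Lemma~\ref{lem:value} adapts that idea. In their model each agent has a value that depends on his own type. In ours the value is a nonseparable function of the entire stock, and the main work is to control the interaction among waiting agents.

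\subsubsection*{Resource allocation and discrete concavity.}
\citet{derman1972} obtain cutoff rules for assigning a fixed set of workers to arriving jobs under multiplicative payoffs. \citet{shumsky2009} and \citet{yu2015} obtain protection levels when substitution runs in one direction. Here the stock is replenished at random and substitution runs both ways. The concavity notion that we use is multimodularity \citep{hajek1985}, which is $L^\natural$-concavity in cumulative counts \citep{murota2003}. \citet{zipkin2008} uses such coordinates for lost-sales inventory. Enlarging the action set in order to preserve this property, and then showing that the extra actions are not needed, is also a known device; see the virtual substitutions in the two-product model of \citet{feng2019}. Our contribution to this method is an enlargement by interlacing, which works for any number of types.

\section{Model}

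Supply types and demand types lie in compact sets $\cS,\cD\subset\mathbb R$, each with at least two points. In period $t=1,2,\dots$, a supply agent (he) of type $S_t$ and a demand agent (she) of type $D_t$ arrive. The pairs $(S_t,D_t)$ are independent and identically distributed, and the two types within a pair may be dependent. The platform either matches the demand agent with a supply agent who is present or lets her leave. A match of types $s$ and $d$ pays $r(s,d)$, where $r$ is continuous. Each supply agent who remains at the end of a period costs $h>0$. For a given payoff, a \emph{market} is an arrival distribution together with a waiting cost.

Define the cross-difference
\[
\rho(s,s';d,d')=r(s',d')+r(s,d)-r(s',d)-r(s,d').
\]

\begin{assumption}[Supermodularity]\label{as:sm}
$\rho(s,s';d,d')\ge0$ whenever $s<s'$ and $d<d'$.
\end{assumption}

Supermodularity is \emph{strict} if all these inequalities are strict. We do not require $r$ to be monotone.

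\begin{assumption}[Log-Supermodular Complementarity]\label{as:ls}
For all $s_1<s_2<s_3$ and $d_1<d_2<d_3$,
\[
\rho(s_1,s_2;d_1,d_2)\,\rho(s_2,s_3;d_2,d_3)\ \ge\ \rho(s_1,s_2;d_2,d_3)\,\rho(s_2,s_3;d_1,d_2).
\]
\end{assumption}

Assumption~\ref{as:ls} says that, as supply quality rises, complementarity with high demand grows relative to complementarity with low demand. It holds in the following cases.
\begin{itemize}
\item Either side has only two types. There is then nothing to check.
\item $r(s,d)=f(s)g(d)$ plus terms that depend on one type only. The two sides are then equal.
\item $r(s,d)=-|s-d|$. Here $\rho(s,s';d,d')$ is twice the length of $[s,s']\cap[d,d']$, so the right side is zero.
\item $r$ is twice continuously differentiable on a rectangle, $r_{sd}>0$, and $\log r_{sd}$ is supermodular. To see this, integrate $r_{sd}(s,d)r_{sd}(s',d')\ge r_{sd}(s,d')r_{sd}(s',d)$ over $s\in[s_1,s_2]$, $s'\in[s_2,s_3]$, $d\in[d_1,d_2]$ and $d'\in[d_2,d_3]$.
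\end{itemize}

\section{Centralized Matching}

A \emph{pool} is a finite multiset of supply types. We write $|x|$ for the size of the pool $x$, and $x+s$ and $x-s$ for the pools obtained by adding and removing one agent of type $s$. The state after the arrivals in a period is $(x,d)$, where $x$ includes the new supply agent and $d$ is the demand type.

The system starts empty. A policy may be randomized and history dependent. Its social welfare $W(\pi)$ is the upper limit, as the horizon grows, of the expected average per period of matching payoffs minus waiting costs. A \emph{stationary} policy is a map $\pi(x,d)$ that returns either a type in $x$ or the decision not to match.

\begin{definition}
A stationary policy $\pi$ is a \emph{threshold policy} if $\pi(x,d)=s$ implies $\pi(x-b+s,d)=s$ for every $b\in x$. It has \emph{interval matching} if, for every pool $y$ and demand type $d$, the set $\{s:\pi(y+s,d)=s\}$ is an interval of $\cS$.
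\end{definition}

Suppose that the agents in a pool are converted one at a time to type $s$. A threshold policy releases type $s$ exactly when its count exceeds some level, which may depend on the other agents and on $d$. This is a weak requirement, and the policy of \citet{chen2026} meets it. Interval matching says that the arriving supply types that are used at once form an interval.

\subsection{Optimal Dynamic Matching Policy}

The waiting pool never shrinks, because each period brings one supply agent and allows at most one match. The problem therefore separates into choosing a size and operating a pool of that size. The first lemma is a standard average-reward argument and needs neither assumption.

\begin{lemma}\label{lem:acoe}
There are numbers $G(0),G(1),\dots$ and a function $V$ on pools, continuous on the pools of each size, such that
\begin{equation}\label{eq:acoe}
G(|y|)+V(y)=\E\max_{s\in y+S}\big\{r(s,D)+V(y+S-s)\big\}.
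\end{equation}
The optimal social welfare is $W^{ce}=\max_{k\ge0}\{G(k)-hk\}$. If $k$ attains this maximum, then a policy is optimal if it almost surely leaves exactly $k$ demand agents unmatched and afterwards always chooses a maximizer in \eqref{eq:acoe}.
\end{lemma}

Thus $G(k)$ is the best long-run matching payoff with $k$ agents waiting. We fix the function $V$ that is constructed in the proof; it does not depend on $h$.

Given two pools $y$ and $y'$, merge them, sort the agents from highest to lowest, and deal them alternately into two hands. Call the first hand $y\sqcup y'$ and the second $y\sqcap y'$. The key property of $V$ is that dealing does not lower the total value.

\begin{lemma}\label{lem:value}
Under Assumptions~\ref{as:sm} and~\ref{as:ls}:
\begin{enumerate}
\item[(i)] for every $y$ and $d$, the function $s\mapsto V(y+s)-r(s,d)$ is quasi-convex;
\item[(ii)] $V(y)+V(y')\le V(y\sqcup y')+V(y\sqcap y')$ whenever $|y|$ and $|y'|$ differ by at most one;
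\item[(iii)] $G$ is increasing and concave.
\end{enumerate}
\end{lemma}

The obstacle to proving (ii) by induction is that dealing does not respect the matching decision. If we remove one agent from each of two pools and then deal, the results need not be subsets of the dealt pools. They do, however, interlace the dealt pools. We therefore let the platform move to any pool that interlaces its current one, and we use (i) to show that it gains nothing from this freedom.

\begin{theorem}[Optimal Dynamic Matching Policy]\label{thm:main}
Suppose that Assumptions~\ref{as:sm} and~\ref{as:ls} hold. Let $k^{ce}$ be the number of integers $k\ge1$ with $G(k)-G(k-1)\ge h$. It is optimal to leave the demand agent unmatched when $|x|\le k^{ce}$, and otherwise to match her with type $\sigma(x,d)$. The rule $\sigma$ does not depend on $h$ and has the following properties.
\begin{enumerate}
\item (Sorted Matching) $\sigma(x,d)$ is increasing in $d$. The highest demand type receives the highest type in $x$, and the lowest demand type receives the lowest.
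\item (Threshold Matching) Let $I$ be a single supply type or, if supermodularity is strict, any interval of supply types. If $\sigma(x,d)\in I$, then
\[
\sigma(x+a,d)\in I\qquad\text{and}\qquad\sigma(x-b+a,d)\in I
\]
for every $a\in I$ and every $b\in x$ with $b\notin I$. In particular, the policy is a threshold policy.
\item (Interval Matching) If supermodularity is strict, the policy has interval matching.
\end{enumerate}
\end{theorem}

Taking $I=\cS\cap[c,\infty)$ in part~2 gives protection levels. As agents below $c$ are replaced one at a time by agents at or above $c$, a demand agent receives quality at least $c$ exactly when the number of such agents exceeds a threshold. By part~1, this threshold is decreasing in her type.

With two types per side, part~1 fixes the rule completely and gives the priorities in Theorem~1 of \citet{chen2026}. Their policy builds the pool more slowly, by turning away only low demand that faces only high supply. When all four type pairs have positive probability, it reaches size $k^{ce}$ almost surely, so Lemma~\ref{lem:acoe} covers it as well.

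For $r(s,d)=-|s-d|$, the number $-G(m-1)$ is the optimal long-run matching distance with $m$ supply units in the one-dimensional model of \citet{kanoria2025}. Hence that cost is convex in $m$ and is attained by a sorted threshold rule, for any distribution of locations.

When there are two demand types, $G$ has a closed form for any finite number of supply types.

\begin{proposition}[Optimal Social Welfare with Two Demand Types]\label{prop:two}
Let $\cD=\{L,H\}$ with $L<H$, let $\cS=\{s_1<\dots<s_n\}$, and let Assumption~\ref{as:sm} hold. For $c=2,\dots,n$, suppose that $p_c^+=\Prob(S\ge s_c,D=L)$ and $p_c^-=\Prob(S<s_c,D=H)$ are positive. Then
\[
G(k)=\E\,r(S,D)+\sum_{c=2}^n\rho(s_{c-1},s_c;L,H)\,p_c^-\left(1-\frac1{\sum_{j=0}^k(p_c^+/p_c^-)^j}\right).
\]
This function is strictly increasing and strictly concave unless all the cross-differences vanish.
\end{proposition}

The case $n=2$ is the function that \citet{chen2026} maximize to obtain their threshold.

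\section{Impacts of Complementarity}

We now show that Assumption~\ref{as:ls} is exactly what the policy structure requires. All the counterexamples below have independent types on the two sides, as in \citet{chen2026}.

\begin{theorem}[Necessity]\label{thm:converse}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose that $r$ satisfies Assumption~\ref{as:sm} and violates Assumption~\ref{as:ls}. Then there is a market with three types on each side in which no optimal stationary policy has interval matching.
\item[(b)] Let $\cS$ and $\cD$ be intervals, and let $r$ be twice continuously differentiable with $r_{sd}>0$. The following statements are equivalent:
\begin{enumerate}
\item[(i)] $\log r_{sd}$ is supermodular;
\item[(ii)] in every market, some threshold policy is optimal;
\item[(iii)] in every market with independent sides, at most four supply types and at most five demand types, some threshold policy is optimal.
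\end{enumerate}
\end{enumerate}
\end{theorem}

For a strictly supermodular payoff, part~(a) and Theorem~\ref{thm:main} together show that Assumption~\ref{as:ls} holds if and only if every market has an optimal stationary policy with interval matching.

Part~(b) disproves the conjecture in the Introduction. For $r=(s+d)^\gamma$ on $[1,2]^2$ with $\gamma>1$, the cross-derivative of $\log r_{sd}$ is $(2-\gamma)/(s+d)^2$, which gives the boundary $\gamma=2$. Thus $(s+d)^3$ satisfies both payoff assumptions of \citet{chen2026}, and yet in some markets it has no optimal threshold policy.

In the counterexample there are supply types $s_0<s_1<s_2<s_3$, and two agents wait. A certain demand type must be given $s_2$ from the pool $\{s_1,s_2,s_3\}$ and $s_1$ from the pool $\{s_1,s_2,s_2\}$. The reason is that the platform holds a spare $s_2$ in the second pool, which it can later give up at little loss, and this option makes the duplicate worth keeping. Both pools occur in steady state. No such example exists with fewer supply types.

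\begin{proposition}[Three Supply Types]\label{prop:three}
If $|\cS|\le3$, then for every continuous payoff and every market, some threshold policy is optimal.
\end{proposition}

\section{Conclusion}

The threshold structure of the two-type market extends to arbitrary sets of ordered types when complementarity is log-supermodular. For smooth payoffs with a positive cross-derivative, it extends to all markets only in that case. A platform with multiplicative payoffs, or with distance costs on a line, can therefore restrict attention to sorted threshold rules and size its pool by a marginal comparison.

We leave two questions open. We do not know whether $G$ is concave under supermodularity alone, since our counterexamples concern the matching rule. We also have not studied whether a division of the payoff between the matched agents can implement the optimal policy when there are many types, as it does with two types in \citet{chen2026}.

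\newpage
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\begin{center}{\Large Appendix}\end{center}

Let $X_k$ be the compact set of pools of size $k$, viewed as sorted $k$-tuples. Let $\|r\|=\max|r|$ and $R_d(y)=\sum_{s\in y}r(s,d)$. For a function $F$ on pools, define
\[
(MF)(x,d)=\max_{s\in x}\{r(s,d)+F(x-s)\},\qquad (TF)(y)=\E\,(MF)(y+S,D).
\]
Then
\begin{equation}\label{eq:M}
(MF)(x,d)=R_d(x)+\max_{s\in x}\,(F-R_d)(x-s).
\end{equation}
We write $U_d=V-R_d$. A \emph{maximizer} at $(x,d)$ is thus a type $s\in x$ that maximizes $U_d(x-s)$.

\subsection*{A. Proof of Lemma~\ref{lem:acoe}}

Fix $d_0\in\cD$. The operator $T$ is nonexpansive on $C(X_k)$. For $\beta\in(0,1)$, the iterates
\begin{equation}\label{eq:iter}
F_0=R_{d_0},\qquad F_{n+1}=(1-\beta)R_{d_0}+\beta\,TF_n
\end{equation}
therefore converge uniformly on each $X_k$ to a fixed point $V_\beta$.

\textbf{Step 1: Inheritance.} Fix $s_0,s_1,s_2\in\cS$, $\lambda\in[0,1]$ and $c\in\mathbb R$. Suppose that
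\begin{equation}\label{eq:inherit}
f(s_0)\le\lambda f(s_1)+(1-\lambda)f(s_2)+c
\end{equation}
holds for $f=r(\cdot,e)$ for every $e\in\cD$. We claim that it then holds for $f=F_n(y+\cdot)$ and $f=V_\beta(y+\cdot)$, for every pool $y$.

The class of functions that satisfy \eqref{eq:inherit} is closed under adding constants, finite maxima, averages and limits. It contains $R_{d_0}(y+\cdot)$. As a function of $s$, the quantity $(MF_n)(y+s+S,D)$ is the maximum of $r(s,D)+F_n(y+S)$ and of the terms $r(b,D)+F_n\big((y+S-b)+s\big)$ for $b\in y+S$. The claim follows by induction.

\textbf{Step 2: The optimality equation.} Taking $\lambda=1$ in Step~1 gives
\[
|V_\beta(y+s)-V_\beta(y+s')|\le\max_e|r(s,e)-r(s',e)|.
\]
Fix $y^k\in X_k$ and put $v_\beta=V_\beta-V_\beta(y^k)$ on $X_k$. These functions are equicontinuous and bounded by $2k\|r\|$. By the Arzel\`a--Ascoli theorem and a diagonal argument, there is a sequence $\beta\to1$ along which $v_\beta$ converges uniformly on every $X_k$. Call the limit $V$. It also inherits \eqref{eq:inherit}. On $X_k$ we have
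\[
v_\beta+(1-\beta)V_\beta(y^k)=(1-\beta)R_{d_0}+\beta\,Tv_\beta .
\]
Hence $(1-\beta)V_\beta(y^k)$ converges to a number $G(k)$, and \eqref{eq:acoe} holds. Along the same sequence,
\begin{equation}\label{eq:Glimit}
(1-\beta)V_\beta(y)\to G(|y|)\qquad\text{for every }y.
\end{equation}
Evaluating \eqref{eq:acoe} where $V$ is largest and smallest on $X_k$ gives $|G(k)|\le\|r\|$.

\textbf{Step 3: Verification.} Let $W^*=\max_k\{G(k)-hk\}$. Choose an integer $K>2\|r\|/h$, so that $\|r\|-hK<-\|r\|\le W^*$. Let $B=\max_{|y|\le K}|V(y)|$ and $C>2B+\|r\|$. Define the bounded function
\[
\Psi(y)=V(y)-C|y|\quad\text{if }|y|<K,\qquad \Psi(y)=-CK\quad\text{otherwise}.
\]
Let $y_t$ be the pool at the end of period $t$, and let $g_t$ be that period's welfare. We claim that every policy satisfies
\begin{equation}\label{eq:drift}
\E\big[g_t+\Psi(y_t)-\Psi(y_{t-1})\mid\text{history up to }t-1\big]\le W^*.
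\end{equation}
If $|y_{t-1}|\ge K$, then $\Psi$ does not change and $g_t\le\|r\|-hK<W^*$. If $k=|y_{t-1}|<K$, then
\[
g_t+\Psi(y_t)\le(MV)(y_{t-1}+S_t,D_t)-hk-Ck,
\]
with equality if and only if a maximizer is chosen. This is clear when a match is made. Without a match, the left side is at most $B-(h+C)(k+1)$, which is strictly smaller than the right side because $MV\ge-\|r\|-B$. By \eqref{eq:acoe}, the left side of \eqref{eq:drift} is then at most $G(k)-hk\le W^*$.

Summing \eqref{eq:drift} gives $W(\pi)\le W^*$. For a policy as in the lemma, the slack in \eqref{eq:drift} is bounded and vanishes after an almost surely finite time. Such a policy therefore attains $W^*$.

\textbf{Step 4: The extreme rule.} We record a consequence of Assumption~\ref{as:sm} for later use. Let $L=\min\cD$ and $H=\max\cD$. For $s<s'$, Step~1 with $\lambda=1$ gives
\[
r(s',L)-r(s,L)\le V(y+s')-V(y+s)\le r(s',H)-r(s,H).
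\]
So the lowest type in $x$ is a maximizer at $(x,L)$, and the highest type is a maximizer at $(x,H)$. We call these choices the \emph{extreme rule}. \hfill$\Box$

\subsection*{B. Proof of Lemma~\ref{lem:value}}

\textbf{Step 1: Quasi-convexity.} Fix $s_1<s_2<s_3$ and $d$. For $e\in\cD$, put
\begin{equation}\label{eq:ag}
\alpha(e)=\rho(s_1,s_2;d,e),\qquad\gamma(e)=\rho(s_2,s_3;d,e).
\end{equation}
Both are nonnegative for $e\ge d$ and nonpositive for $e\le d$. We seek $\lambda\in[0,1]$ such that
\begin{equation}\label{eq:lambda}
\lambda\,\alpha(e)\le(1-\lambda)\,\gamma(e)\qquad\text{for all }e.
\end{equation}
There is no constraint when $\alpha(e)=\gamma(e)=0$. Otherwise let $\kappa(e)=\gamma(e)/(\alpha(e)+\gamma(e))\in[0,1]$. The constraint is $\lambda\ge\kappa(e)$ for $e<d$ and $\lambda\le\kappa(e)$ for $e>d$. For $e<d<e'$, Assumption~\ref{as:ls} reads $|\alpha(e)|\gamma(e')\ge\alpha(e')|\gamma(e)|$, which is $\kappa(e)\le\kappa(e')$. So $\lambda$ exists. If supermodularity is strict and $\min\cD<d<\max\cD$, then there are constraints on both sides and every $\kappa(e)$ lies in $(0,1)$. In that case $0<\lambda<1$.

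Inequality \eqref{eq:lambda} says that $f=r(\cdot,e)$ satisfies
\[
f(s_2)-r(s_2,d)\le\lambda\,[f(s_1)-r(s_1,d)]+(1-\lambda)\,[f(s_3)-r(s_3,d)].
\]
This has the form \eqref{eq:inherit}. Hence, if $F$ is one of $F_n$, $V_\beta$ or $V$, and $U=F-R_d$, then
\begin{equation}\label{eq:qc}
U(y+s_2)\le\lambda\,U(y+s_1)+(1-\lambda)\,U(y+s_3)\qquad\text{for every }y.
\end{equation}
This proves (i).

\textbf{Step 2: Interlacing.} Let $N_x(z)$ be the number of agents in $x$ whose type is at least $z$. Say that $y$ \emph{interlaces} $x$, written $y\prec x$, if $|y|=|x|-1$ and $N_x-1\le N_y\le N_x$. Every $x-s$ interlaces $x$. We claim that $U=F_n-R_d$ satisfies
\begin{equation}\label{eq:relax}
\max_{y\prec x}U(y)=\max_{s\in x}U(x-s).
\end{equation}
Let $y\prec x$. The function $N_x-N_y$ takes values in $\{0,1\}$. It equals $1$ for small $z$ and $0$ for large $z$. After we cancel the agents common to $x$ and $y$, the remaining types must therefore alternate:
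\[
a_0<b_1<a_1<\dots<b_l<a_l,
\]
where the $a_i$ come from $x$ and the $b_i$ from $y$. If $l=0$, then $y=x-a_0$. If $l\ge1$, then by \eqref{eq:qc} we can replace $b_1$ in $y$ by one of $a_0$ and $a_1$ without lowering $U$. The new pool interlaces $x$, with $l-1$ in place of $l$. Induction on $l$ proves \eqref{eq:relax}.

\textbf{Step 3: Dealing.} By definition,
\begin{equation}\label{eq:round}
N_{y\sqcup y'}=\Big\lceil\tfrac12(N_y+N_{y'})\Big\rceil,\qquad
N_{y\sqcap y'}=\Big\lfloor\tfrac12(N_y+N_{y'})\Big\rfloor .
\end{equation}
Two facts follow from \eqref{eq:round}. First, adding the same agent to both pools commutes with dealing. Second, if $y\prec x$ and $y'\prec x'$, then $y\sqcup y'\prec x\sqcup x'$ and $y\sqcap y'\prec x\sqcap x'$.

We show by induction on $n$ that
\begin{equation}\label{eq:deal}
F_n(y)+F_n(y')\le F_n(y\sqcup y')+F_n(y\sqcap y')\qquad\text{for all pools }y,y'.
\end{equation}
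Every $R_d$ satisfies this with equality, which covers $n=0$. If $F_n$ satisfies it, then so does $U=F_n-R_d$. Take nonempty pools $x$ and $x'$. Let $y$ and $y'$ be the pools that attain the maximum in \eqref{eq:M} at $(x,d)$ and $(x',d)$. Then
\begin{align*}
(MF_n)(x,d)+(MF_n)(x',d)&=R_d(x)+R_d(x')+U(y)+U(y')\\
&\le R_d(x\sqcup x')+R_d(x\sqcap x')+U(y\sqcup y')+U(y\sqcap y')\\
&\le(MF_n)(x\sqcup x',d)+(MF_n)(x\sqcap x',d).
\end{align*}
The last step uses the second fact and \eqref{eq:relax}. By the first fact, taking expectations shows that $TF_n$ satisfies \eqref{eq:deal}, and hence so does $F_{n+1}$. Letting $n\to\infty$, we obtain the inequality for $V_\beta$.

\textbf{Step 4: The limit.} If $|y|$ and $|y'|$ differ by at most one, the dealt pools have the same two sizes. The constants $V_\beta(y^k)$ then cancel, and letting $\beta\to1$ gives (ii). If $|y|=k-1$ and $|y'|=k+1$, both dealt pools have size $k$. Multiplying the inequality by $1-\beta$ and using \eqref{eq:Glimit} gives $G(k-1)+G(k+1)\le2G(k)$. A bounded concave sequence is increasing, which proves (iii). \hfill$\Box$

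\subsection*{C. Proof of Theorem~\ref{thm:main}}

Since $G$ is bounded and concave, $k^{ce}$ is finite and maximizes $G(k)-hk$. Let $\sigma(x,\min\cD)$ be the lowest type in $x$. For every other $d$, let $\sigma(x,d)$ be the highest maximizer. By the extreme rule, $\sigma$ always selects a maximizer. The policy is therefore optimal by Lemma~\ref{lem:acoe}.

\textbf{Part 1.} The statements about the highest and lowest demand types follow from the extreme rule. Suppose that $\min\cD<d<d'$ and $s=\sigma(x,d)>s'=\sigma(x,d')$. Type $s$ is at least as good as $s'$ at $(x,d)$. By Assumption~\ref{as:sm}, it is also at least as good at $(x,d')$. This contradicts the choice of $s'$ as the highest maximizer.

Parts~2 and~3 are immediate for the rules ``take the lowest'' and ``take the highest''. So fix $d$ with $\min\cD<d<\max\cD$. To handle ties, define
\[
\tU(y)=\Big(U_d(y),\,-\sum_{s\in y}s\Big)\in\mathbb R^2,
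\]
and order $\mathbb R^2$ lexicographically. This order is compatible with addition. The type $\sigma(x,d)$ is the unique $s\in x$ that maximizes $\tU(x-s)$. Let $m(x)$ denote the maximum.

The function $\tU$ satisfies the inequality in Lemma~\ref{lem:value}(ii), because its second coordinate satisfies it with equality. If supermodularity is strict, we also have
\begin{equation}\label{eq:lexqc}
\tU(y+s_2)\le\max\{\tU(y+s_1),\tU(y+s_3)\}\qquad\text{for }s_1\le s_2\le s_3.
\end{equation}
Indeed, for distinct types, \eqref{eq:qc} holds with $0<\lambda<1$. So either $U_d(y+s_2)$ is strictly below the larger of the other two values, or all three are equal. In the latter case, $\tU(y+s_2)<\tU(y+s_1)$.

\textbf{Part 2: Adding an agent.} Let $i=\sigma(x,d)\in I$ and $a\in I$. Suppose that $c=\sigma(x+a,d)\notin I$. Then $y=x-i-c$ is a pool, and
\[
m(x)=\tU(y+c),\qquad m(x+a)=\tU(y+i+a).
\]
Let $j$ be the one of $i$ and $a$ that is closer to $c$. Dealing these two pools gives $y+j$ and $x+a-j$. The type $j$ lies between $i$ and $c$, and $y+i=x-c$. Hence $\tU(y+j)\le m(x)$. This uses \eqref{eq:lexqc} only when $j\ne i$, which cannot happen if $I$ is a single type. Since $j\ne c$, we have $\tU(x+a-j)<m(x+a)$. Dealing has strictly lowered the total, a contradiction.

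\textbf{Part 2: Replacing an agent.} Let $x'=x-b+a$ with $b\notin I$. Suppose that $c=\sigma(x',d)\notin I$. Then $y=x-i-b-c$ is a pool, and
\[
m(x)=\tU(y+b+c),\qquad m(x')=\tU(y+i+a).
\]
Since $b$ and $c$ are outside $I$, the agents $i$ and $a$ are adjacent in the sorted list of these four agents. Dealing separates them, so it has two possible outcomes.

\emph{Case 1:} The hands are $y+i+b=x-c$ and $y+a+c=x'-i$. Their values are strictly below $m(x)$ and $m(x')$, respectively, which is a contradiction. This is the only case when $a=i$.

\emph{Case 2:} The hands are $y+i+c$ and $y+a+b$. The first hand equals both $x-b$ and $x'-a$, so its value is strictly below both $m(x)$ and $m(x')$. Since $i$ and $c$ are in the same hand, one of $a$ and $b$ lies between them. If $a$ does, then \eqref{eq:lexqc} gives
\[
\tU(y+a+b)\le\max\{\tU(y+i+b),\tU(y+c+b)\}\le m(x).
\]
If $b$ does, then
\[
\tU(y+a+b)\le\max\{\tU(y+a+i),\tU(y+a+c)\}\le m(x').
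\]
Either way the total is strictly below $m(x)+m(x')$, a contradiction.

\textbf{Part 3.} We have $\sigma(y+s,d)=s$ if and only if $\tU(y-b+s)\le\tU(y)$ for every $b\in y$. By \eqref{eq:lexqc}, each of these conditions defines an interval of types $s$. So does their intersection. \hfill$\Box$

\subsection*{D. Proof of Proposition~\ref{prop:two}}

By \eqref{eq:acoe}, $G(k)$ is the long-run average payoff of the extreme rule with $k$ agents waiting. Under this rule, the number $Z_c$ of waiting agents with type at least $s_c$ is a birth--death chain on $\{0,\dots,k\}$. It moves up with probability $p_c^+$ and down with probability $p_c^-$, whenever the move is possible. Put $\xi=p_c^+/p_c^-$ and $\Lambda_k=\sum_{j=0}^k\xi^j$. In steady state, $\Prob(Z_c=0)=1/\Lambda_k$. So demand of type $H$ is matched with a type at least $s_c$ at rate
\[
\Prob(S\ge s_c,D=H)+p_c^-(1-1/\Lambda_k).
\]
Now write
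\[
r(s,d)=r(s,L)+\mathbf 1_{\{d=H\}}\Big[r(s_1,H)-r(s_1,L)+\sum_{c=2}^n\rho(s_{c-1},s_c;L,H)\,\mathbf 1_{\{s\ge s_c\}}\Big].
\]
All but $k$ of the supply agents are matched, so the first term has long-run average $\E\,r(S,L)$. The formula follows.

The increment of $1-1/\Lambda_k$ at $k$ is $\xi^k/(\Lambda_{k-1}\Lambda_k)>0$. The ratio of consecutive increments is $\xi\Lambda_{k-1}/\Lambda_{k+1}<1$. This gives strict monotonicity and strict concavity. \hfill$\Box$

\subsection*{E. Proof of Theorem~\ref{thm:converse}}

We restrict the type sets to finite sets. Their lowest and highest elements are $\underline s,\overline s$ for supply and $L,H$ for demand. Types in these sets may have probability zero. Put $\omega(s)=r(s,H)-r(s,L)$. In both parts of the proof, $\omega$ is strictly increasing. We begin with three preliminary steps.

\textbf{Step 1: Continuity.} Fix $k$. Call $(g,F)$ \emph{regular} if three conditions hold: $g+F=TF$ on $X_k$; $F$ vanishes at the pool $\underline y$ of $k$ agents of type $\underline s$; and the extreme rule attains the maximum in $MF$ at $L$ and $H$. After a normalization, $(G(k),V)$ is regular.

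If $\Prob(S=\underline s,D=H)>0$, there is only one regular pair. To see this, let $(g',F')$ be another, and let $y$ maximize $F-F'$. Let $y^+$ be the next pool when decisions attain the maximum in $MF$ and follow the extreme rule at $H$. Then
\[
g-g'+(F-F')(y)\le\E\,(F-F')(y^+).
\]
Hence $g\le g'$, and by symmetry $g=g'$. It follows that every possible $y^+$ also maximizes $F-F'$. A run of $k$ arrivals $(\underline s,H)$ leads to $\underline y$, so $\max(F-F')=0$. By symmetry, $F=F'$.

The pairs from Lemma~\ref{lem:acoe} are bounded uniformly over arrival distributions, and regularity is preserved under limits. Therefore $G(k)$ and the normalized $V$ are continuous in the arrival distribution wherever $\Prob(S=\underline s,D=H)>0$. In particular, uniqueness of the maximizer at a given state survives small perturbations. So does uniqueness of the optimal pool size, because only sizes $k\le2\|r\|/h$ can be optimal.

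\textbf{Step 2: Decisions that every optimal policy makes.} Suppose that every pair of types has positive probability and that $k$ is the unique optimal size. Suppose also that $y^*\in X_k$ can be reached from every pool in $X_k$ by a sequence of arrivals along which the maximizer is unique. We claim that every optimal stationary policy chooses a maximizer at $(y^*+s,d)$ for all $s$ and $d$.

Call a pool $y$ \emph{bad} if $|y|\ne k$, or if the policy does not choose a maximizer at some $(y+s,d)$. There are finitely many pools of size less than $K$. The proof of \eqref{eq:drift} therefore shows that its slack is at least some $\varepsilon>0$ whenever $y_{t-1}$ is bad.

Suppose that $y^*$ is bad. From any pool, the prescribed arrivals lead either to $y^*$ or to an earlier bad pool. So a bad pool is met within a bounded number of periods, with probability bounded away from zero. The expected fraction of bad periods is then bounded away from zero, and the policy is not optimal. This proves the claim.

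\textbf{Step 3: Base markets.} Let $S$ equal $\overline s$ with probability $p\in(0,1)$ and $\underline s$ otherwise. Independently, let $D$ equal $L$ or $H$ with probability $1/2$ each. Put $\xi=p/(1-p)$, and for $i=0,\dots,k+1$ define
\[
\theta_i=\frac{\sum_{j=0}^{i-1}\xi^j}{\sum_{j=0}^{k}\xi^j},\qquad f_i(s)=r(s,L)+\theta_i\,\omega(s).
\]
Then $f_0=r(\cdot,L)$, $f_{k+1}=r(\cdot,H)$, and $f_i=pf_{i-1}+(1-p)f_{i+1}$ for $1\le i\le k$. We claim that, up to a constant,
\begin{equation}\label{eq:base}
V(y)=\sum_{i=1}^kf_i(y_i)\qquad\text{for }y_1\le\dots\le y_k.
\end{equation}
Let $F$ be the right side. Since $0<\theta_i<1$ for $1\le i\le k$, the function $F-R_L$ is strictly increasing in each $y_i$, and $F-R_H$ is strictly decreasing. So the extreme rule is the unique maximizer at $L$ and $H$.

Under that rule, the arrivals $(\underline s,L)$ and $(\overline s,H)$ leave the pool unchanged. The arrival $(\overline s,L)$ lowers the index of each $y_i$ by one, where index $0$ means being matched with $L$. The arrival $(\underline s,H)$ raises each index by one, where index $k+1$ means being matched with $H$. Therefore
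\[
(TF)(y)=\sum_{i=1}^k\tfrac12\big[f_i+pf_{i-1}+(1-p)f_{i+1}\big](y_i)+\text{constant}=F(y)+\text{constant}.
\]
Step~1 now gives \eqref{eq:base}.

By Proposition~\ref{prop:two}, $G$ is strictly increasing and strictly concave in a base market. So every $k\ge1$ is the unique optimal size for some $h>0$. For any such $k$, the number $\theta_1$ takes every value in $(0,1)$ as $p$ varies.

\medskip
\textbf{Proof of part (a).} Suppose that Assumption~\ref{as:ls} fails at $s_1<s_2<s_3$ and $L<d<H$. In the notation \eqref{eq:ag}, this means
\[
|\alpha(L)|\,\gamma(H)<\alpha(H)\,|\gamma(L)|.
\]
In particular, $\alpha(H)>0$ and $|\gamma(L)|>0$, so $\omega$ is strictly increasing on these three types. Take a base market with $k=1$. Up to a constant, $U_d$ equals $u=f_1-r(\cdot,d)$, and
\[
u(s_2)-u(s_1)=\theta_1\alpha(H)-(1-\theta_1)|\alpha(L)|,\qquad
u(s_3)-u(s_2)=\theta_1\gamma(H)-(1-\theta_1)|\gamma(L)|.
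\]
For $\theta_1$ in a nonempty open interval, the first difference is positive and the second is negative. The difference $u(s_3)-u(s_1)$ is strictly increasing in $\theta_1$, so we can also arrange that it is nonzero. Let $c\in\{s_1,s_3\}$ be the type with the larger value of $u$. At the state $(\{c,s\},d)$, the unique maximizer is $s$ when $s=s_1$ or $s=s_3$. It is $c$ when $s=s_2$.

Choose $h$ so that $k=1$ is the unique optimal size. Perturb the two marginal distributions slightly so that $s_2$ and $d$ have positive probability. By Step~1, these conclusions persist. The pool $\{c\}$ is reached from any pool of size one by the single arrival $(s_1,H)$ or $(s_3,L)$. By Step~2, every optimal stationary policy makes the three decisions above, and so it does not have interval matching.

\medskip
\textbf{Proof of part (b).} Statement (i) implies Assumption~\ref{as:ls}, so it implies (ii) by Theorem~\ref{thm:main}. Clearly (ii) implies (iii). We assume that (i) fails and construct a market that violates (iii).

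\emph{Choice of types.} Since (i) fails, there are supply types $z<z'$ for which the ratio $r_{sd}(z',\cdot)/r_{sd}(z,\cdot)$ is not increasing. This ratio is the derivative of $r_s(z',\cdot)$ with respect to the strictly increasing function $r_s(z,\cdot)$. So the first function is not a convex transformation of the second, and some point of its graph lies above a chord. That is, there are $L<d<H$ such that $\ell(z)<\ell(z')$, where
\[
\ell(s)=\frac{r_s(s,d)-r_s(s,L)}{r_s(s,H)-r_s(s,L)}\in(0,1).
\]
Take $k=2$, and choose $p$ so that $\ell(z)<\theta_1<\ell(z')$. For a demand type $e$, put
\[
u_e=f_1-r(\cdot,e),\qquad w_e=f_2-r(\cdot,e).
\]
Then $u_d'=(\theta_1-\ell)\,\omega'$ and $w_d'=(\theta_2-\ell)\,\omega'$, where $\omega'>0$.

Fix a level strictly between $\theta_1$ and $\min\{\theta_2,\ell(z')\}$, and let $s_3$ be the first point after $z$ at which $\ell$ reaches it. On $[z,s_3]$ the function $w_d$ is strictly increasing, and $u_d'(z)>0>u_d'(s_3)$. Let $s_1$ be a point at which $u_d$ is largest on $[z,s_3]$. Its value exceeds the values at both endpoints. By the intermediate value theorem, there are $s_0\in(z,s_1)$ and $s_2\in(s_1,s_3)$ with
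\[
u_d(s_1)>u_d(s_0)=u_d(s_2)>u_d(s_3).
\]
From now on we write $0,1,2,3$ for these four supply types, and we write pools as strings of digits. In the base market, $\underline s=0$ and $\overline s=3$. By \eqref{eq:base}, $U_e(y_1y_2)=u_e(y_1)+w_e(y_2)$ up to a constant.

The difference $u_e(2)-u_e(0)$ is strictly decreasing in $e$. So we can choose $d_1<d<d_2$ in $(L,H)$, close to $d$, such that $w_{d_1}$ and $w_{d_2}$ are strictly increasing on the four types and
\[
u_{d_1}(1)>u_{d_1}(2)>u_{d_1}(0)>u_{d_1}(3),\qquad
u_{d_2}(1)>u_{d_2}(0)>u_{d_2}(2)>u_{d_2}(3).
\]
For $e\in\{d_1,d_2\}$, the maximizer in a pool of three is therefore unique. It keeps the highest agent, together with whichever of the other two has the larger value of $u_e$.

\emph{A perturbed market.} Give each of $d_1$ and $d_2$ a small probability $\eta>0$, and give each of $L$ and $H$ probability $1/2-\eta$. Keep the supply distribution and the independence of the two sides. By Step~1, the maximizers at $L,H,d_1,d_2$ are unchanged. The following table shows the next pool $y^+$ for each arrival and for six waiting pools $y$. The last two columns are explained below.

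\begin{center}
\begin{tabular}{l cccccc cc}
\toprule
&\multicolumn{6}{c}{Waiting pool}&\multicolumn{2}{c}{Contribution to}\\
Arrival&22&13&23&12&02&03&$\Delta_1$&$\Delta_2$\\
\midrule
$(0,L)$, $(3,H)$, $(0,d_1)$&22&13&23&12&02&03&$\Delta_1$&$\Delta_2$\\
$(3,L)$&23&33&33&23&23&33&0&0\\
$(0,H)$&02&01&02&01&00&00&0&0\\
$(3,d_1)$&23&13&23&13&23&03&0&$U_{d_1}(23)-U_{d_1}(03)$\\
$(3,d_2)$&23&13&23&13&03&03&0&0\\
$(0,d_2)$&02&13&03&12&02&03&$\Delta_1+\Delta_2$&0\\
\bottomrule
\end{tabular}
\end{center}

In the perturbed market, define
\[
\Delta_1=V(22)+V(13)-V(23)-V(12),\qquad
\Delta_2=V(02)+V(23)-V(22)-V(03).
\]
Both signed combinations vanish on constants and on every $R_e$. They are therefore unchanged if $V$ is replaced by any $U_e$. By \eqref{eq:acoe} and \eqref{eq:M},
\[
G(2)+V(y)=\E\big[R_D(y+S)+U_D(y^+)\big].
\]
So each $\Delta_j$ equals the expectation of the same signed combination of the values $U_D(y^+)$. These combinations are listed in the last two columns of the table. Let $\nu$ be the probability of the first row. We obtain
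\[
(1-\nu)\,\Delta_2=p\,\eta\,\big[U_{d_1}(23)-U_{d_1}(03)\big],\qquad
\big(1-\nu-(1-p)\eta\big)\,\Delta_1=(1-p)\,\eta\,\Delta_2 .
\]
Both coefficients on the left are positive. For small $\eta$, the bracket is positive because $u_{d_1}(2)>u_{d_1}(0)$. Hence $\Delta_2>0$, and then $\Delta_1>0$. The last inequality says that
\begin{equation}\label{eq:gap}
V(23)-V(13)<V(22)-V(12).
\end{equation}

\emph{A demand type that violates the threshold property.} In the base market, both sides of \eqref{eq:gap} equal $f_1(2)-f_1(1)$. This number exceeds $r(2,L)-r(1,L)$ because $\theta_1>0$. It is less than $r(2,d)-r(1,d)$ because $u_d(2)<u_d(1)$. Also, $U_d(13)>U_d(12)$ in the base market. Fix $\eta$ small enough that all these strict inequalities persist. By the intermediate value theorem, there is $d_3\in(L,d)$ with
\[
V(23)-V(13)<r(2,d_3)-r(1,d_3)<V(22)-V(12).
\]
Thus $U_{d_3}(13)>U_{d_3}(23)$ and $U_{d_3}(22)>U_{d_3}(12)$. Since $d_3<d$, supermodularity also gives $U_{d_3}(13)>U_{d_3}(12)$. So the unique maximizer is type $2$ at $(123,d_3)$, and it is type $1$ at $(122,d_3)$.

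Choose $h$ so that $k=2$ is the unique optimal size in the base market; for small $\eta$ it remains so. Perturb the marginals once more, so that the supply types $1,2$ and the demand type $d_3$ have small positive probability. By Step~1, the optimal size and the unique maximizers found above are unchanged. The arrivals $(0,H),(0,H),(1,L),(2,L)$ lead from any pool of size two to the pool $12$. By Step~2, every optimal stationary policy $\pi$ has
\[
\pi(123,d_3)=2\qquad\text{and}\qquad\pi(122,d_3)=1.
\]
The second pool is obtained from the first by replacing type $3$ with type $2$. Hence no threshold policy is optimal. \hfill$\Box$

\subsection*{F. Proof of Proposition~\ref{prop:three}}

By adding a type of probability zero if necessary, we may assume that $|\cS|=3$. Consider the following property of a function $F$: for every pool $y$ and every labeling $i,a,b$ of the three types,
\begin{equation}\label{eq:rhombus}
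F(y+2i)+F(y+a+b)\le F(y+i+a)+F(y+i+b).
\end{equation}
Adding \eqref{eq:rhombus} to its version with $i$ and $a$ exchanged gives
\begin{equation}\label{eq:line}
F(y+2i)+F(y+2a)\le2F(y+i+a).
\end{equation}
Every $R_d$ satisfies \eqref{eq:rhombus} with equality. Suppose that $F$ satisfies \eqref{eq:rhombus}, and put $U=F-R_d$ and $m(x)=\max_{s\in x}U(x-s)$. We show that $m$ satisfies \eqref{eq:rhombus}.

Let $c$ attain the maximum at $y+2i$, and let $c'$ attain it at $y+a+b$. We must bound
\[
\Sigma=U(y+2i-c)+U(y+a+b-c')
\]
by $m(y+i+a)+m(y+i+b)$. Up to exchanging $a$ and $b$, there are four cases.
\begin{itemize}
\item If $c=c'$, then $c\in y$, and we apply \eqref{eq:rhombus} at $y-c$.
\item If $(c,c')=(i,a)$, then $\Sigma=U(y+i)+U(y+b)$.
\item If $(c,c')=(a,b)$, then $a\in y$, and \eqref{eq:line} at $y-a$ gives $\Sigma\le2U(y+i)$.
\item If $(c,c')=(a,i)$, then $a,i\in y$. Adding \eqref{eq:rhombus} at $y-a$ and at $y-i$ gives $\Sigma\le U(y+a)+U(y+i+b-a)$.
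\end{itemize}
In each case, the two pools in the bound arise by removing one agent from $y+i+a$ and one from $y+i+b$. So $m$ satisfies \eqref{eq:rhombus}. By \eqref{eq:M} and \eqref{eq:iter}, so do all $F_n$, and hence $V_\beta$ and $V$.

Let $\sigma(x,d)$ be the highest maximizer, and suppose that $\sigma(x,d)=i$. Let $x'=x-a+i$, where $a\in x$ and $a\ne i$. Take any $b\in x'$ with $b\ne i$, and put $y=x-i-a-b$. Apply \eqref{eq:rhombus} if $b\ne a$ and \eqref{eq:line} if $b=a$. This gives
\begin{align*}
U_d(x'-i)-U_d(x'-b)&=U_d(y+i+b)-U_d(y+2i)\\
&\ge U_d(y+a+b)-U_d(y+i+a)=U_d(x-i)-U_d(x-b).
\end{align*}
The last difference is nonnegative, and it is positive if $b>i$. Therefore $\sigma(x',d)=i$.

Let $k$ maximize $G(k)-hk$. The policy that makes no match when $|x|\le k$ and otherwise uses $\sigma$ is a threshold policy, and it is optimal by Lemma~\ref{lem:acoe}. \hfill$\Box$

\end{document}
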